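\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathcal N}
\newcommand{\U}{\mathcal U}
\newcommand{\HH}{\mathcal H}
\newcommand{\C}{\mathcal C}
\newcommand{\X}{\mathcal X}
\newcommand{\zz}{\mathbb Z}
\newcommand{\Fill}{\operatorname{Fill}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\step}[1]{\smallskip\noindent #1.)}

\begin{document}

\title{Novikov-Shubin invariants of groups and integrable fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the estimates of L\"uck, Reich and Schick for the
Novikov-Shubin invariants of discrete groups. We read off the capacity of a
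group from the integrability of fillings of cycles, and derive the estimates
from H\"older's inequality.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{LRS} L\"uck, Reich and Schick attached capacities $c_p(\Gamma)$ to
every discrete group $\Gamma$, building on \cite{Farber} and \cite{Lueck97}.
The reciprocals $\alpha_{p+1}(\Gamma)=1/c_p(\Gamma)$ generalize the invariants
of Novikov and Shubin \cite{NS}. Their main results are
\cite[Theorems 3.7 and 3.9]{LRS}. These show that an infinite elementary
amenable group without infinite locally finite subgroups has
$\alpha_1,\alpha_2\ge1$, and that a normal subgroup $\zz^n$ with $n\ge1$ forces
$\alpha_p\ge1$ in all degrees.

Their proof has three substantial ingredients. The first is a theory of
capacity for exact sequences, colimits and induction of arbitrary modules. The
second is Varopoulos' work on random walks, translated into spectral estimates.
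The third is the computation of the Novikov-Shubin invariants of Seifert
$3$-manifolds in \cite{LL}, which is needed for the Heisenberg group. The later
treatments known to us rest on this proof. Wegner \cite{Wegner} quotes
\cite[Theorem 3.7]{LRS}. The combination theorems of \cite{LLMSU} avoid spectral
sequences, but take the properties of capacity from \cite{LRS}.

Here we prove both theorems without these three ingredients, and take only
definitions from \cite{LRS}. Section~\ref{modules} describes capacity by
annihilators of single elements. For groups the description says that
$c_p(\Gamma)\le r$ if every $p$-cycle with bounded coefficients bounds a chain
with coefficients in the noncommutative space $L^{1/r}$. The module theory is
then replaced by H\"older's inequality. In Section~\ref{groups} an average over
a ball replaces the random walks, and the inequality $bw^2\le(b+w)^3$ replaces
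the $3$-manifolds. The results are Theorems~\ref{estimates} and~\ref{main},
whose numbers and parts match those of \cite{LRS}. One equality of classes
stated there is valid only as an inclusion, see Remark~\ref{inclusion}.

We keep the order of reductions from \cite{LRS}, and with it the use of the
Hochschild-Serre spectral sequence and of Gromov's theorem on polynomial growth.
The case $r=\infty$ of our description of capacity is known, see
\cite[Chapter 8]{Lueck02} and \cite[Section 4]{Vas}. We also recall, without
being able to give a reference, that H.~D.~Petersen has related Novikov-Shubin
invariants to noncommutative $L^p$-spaces, and we claim no priority for that
idea. Averaging over balls is familiar from \cite{CS}, and finer spectral
estimates in degree zero can be found in \cite{BPS}.

\section{Capacity and annihilators}\label{modules}

Let $\N=\N(\Gamma)$ be the group von Neumann algebra with its trace $\tau$, and
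let $\U=\U(\Gamma)$ be the $*$-algebra of affiliated operators. Injective
elements of $\Mat_n(\U)$ are invertible. Put
\[
\U_0=\N,\qquad
\U_r=\{u\in\U\mid \tau(|u|^{1/r})<\infty\}\quad(0<r<\infty),\qquad
\U_\infty=\U .
\]
These are $*$-invariant linear subspaces which increase with $r$, and
H\"older's inequality gives
\[
\U_r\cdot\U_s\subset\U_{r+s},
\]
see \cite[Section 4]{FK}. The same holds for $\Mat_n(\N)$ with its trace $\Tr$,
so the corresponding spaces are $\Mat_n(\U_r)$. For a subgroup
$\Delta\subset\Gamma$ we have $\U_r(\Delta)\subset\U_r(\Gamma)$.

We recall the definitions of \cite{Lueck97} and \cite{LRS}. Modules over $\N$
are left modules. By polar decomposition, a presentation matrix $B$ has the same
row space as $(B^*B)^{1/2}$. Hence the finitely presented modules of dimension
zero are the modules $L_f=\N^n/\N^nf$ with $f\in\Mat_n(\N)$ injective.
Capacities lie in $\{0^-\}\amalg[0,\infty]$, where $0^-<0$ and $0^-+r=r$.

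\begin{definition}
Let $F(\lambda)=\Tr\chi_{[0,\lambda]}(|f|)$. Put $c(L_f)=0^-$ if $F$ vanishes
near $0$, and otherwise
\[
c(L_f)=\Bigl(\liminf_{\lambda\to0^+}\frac{\ln F(\lambda)}{\ln\lambda}\Bigr)^{-1}.
\]
Quotients of the modules $L_f$ are called \emph{measurable}. A module is
\emph{cofinal-measurable} if all its finitely generated submodules are
measurable. The \emph{capacity} of an arbitrary module $M$ is
\[
c(M)=\sup_{M'\subset M\text{ measurable}}\ \inf\{c(L_f)\mid
L_f\text{ maps onto }M'\}.
\]
\end{definition}

The integral $\Tr(|f|^{-t})=\int\lambda^{-t}\,dF(\lambda)$ is finite if
$F(\lambda)=O(\lambda^{t'})$ for some $t'>t$, and its finiteness implies
$F(\lambda)=O(\lambda^t)$. Therefore, for $r\in[0,\infty]$,
\begin{equation}\label{cheb}
c(L_f)<r\quad\Longrightarrow\quad f^{-1}\in\Mat_n(\U_r)
\quad\Longrightarrow\quad c(L_f)\le r .
\end{equation}

Let $D_r=D_r(\Gamma)$ be the set of injective $a\in\N$ with $a^{-1}\in\U_r$. For
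a module $M$ put
\[
T_r(M)=\{x\in M\mid ax=0\text{ for some }a\in D_r\}.
\]
These sets increase with $r$, and $T_0(M)=0$.

\begin{lemma}\label{denom}
\begin{enumerate}
\item Given $u_1,\dots,u_k\in\U_r$, there is a positive $a\in D_r$ with
$au_i\in\N$ for all $i$.
\item If $f^{-1}\in\Mat_n(\U_r)$, then $T_r(M)=M$ for every quotient $M$ of
$L_f$.
\end{enumerate}
\end{lemma}

\begin{proof}
1.) Take $a=(1+\sum u_iu_i^*)^{-1/2}$. Then $a^{-2}\in\U_{2r}$ and
$(au_i)(au_i)^*\le1$.

\step2 For $u\in\N^n$ choose $a\in D_r$ with $auf^{-1}\in\N^n$. Then
$au\in\N^nf$.
\end{proof}

\begin{proposition}\label{dictionary}
A module $M$ is cofinal-measurable if and only if $T_\infty(M)=M$. Its capacity
is $0^-$ if $T_\infty(M)=0$, and otherwise
\[
c(M)=\inf\{r\mid T_r(M)=T_\infty(M)\}.
\]
\end{proposition}

\begin{proof}
If $a_ix_i=0$ with $a_i\in D_r$, then $\N x_1+\dots+\N x_k$ is a quotient of
$L_f$ for $f=\operatorname{diag}(a_1,\dots,a_k)$, and $c(L_f)\le r$ by
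\eqref{cheb}. Together with Lemma~\ref{denom}.2 this shows that a finitely
generated submodule is measurable precisely if it lies in $T_\infty(M)$. It also
shows that $T_r(M)=T_\infty(M)$ implies $c(M)\le r$, and $T_\infty(M)=0$ clearly
implies $c(M)=0^-$.

Conversely let $r\in[0,\infty]$ with $c(M)<r$, and let $x\in T_\infty(M)$. Then
$\N x$ is measurable, and hence a quotient of some $L_f$ with $c(L_f)<r$. Now
\eqref{cheb} and Lemma~\ref{denom}.2 give $x\in T_r(M)$.
\end{proof}

\section{Capacity of groups and fillings}\label{groups}

We regard each $\U_r$ as a right $\Gamma$-module. Chains are those of the bar
complex unless stated otherwise. The boundary operator commutes with left
multiplication by elements of $\U$.

\begin{definition}
Put $\HH_p(\Gamma)=H_p(\Gamma;\N)$ and $c_p(\Gamma)=c(\HH_p(\Gamma))$. We say
that $\Gamma$ satisfies $\Fill_p(r)$ if the map
$H_p(\Gamma;\N)\to H_p(\Gamma;\U_r)$ is zero.
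\end{definition}

\begin{lemma}\label{fill}
\begin{enumerate}
\item The kernel of $\HH_p(\Gamma)\to H_p(\Gamma;\U_r)$ is
$T_r(\HH_p(\Gamma))$.
\item If $\Gamma$ satisfies $\Fill_p(r)$, then $\HH_p(\Gamma)$ is
cofinal-measurable and $c_p(\Gamma)\le r$, with $c_p(\Gamma)=0^-$ if $r=0$.
Conversely, if $\HH_p(\Gamma)$ is cofinal-measurable, then $\Fill_p(r)$ holds
for $r=\infty$ and for all $r>c_p(\Gamma)$.
\item If a subgroup $\Delta\subset\Gamma$ satisfies $\Fill_p(r)$, then
\[
H_p(\Delta;\U_s(\Gamma))\longrightarrow H_p(\Delta;\U_{s+r}(\Gamma))
\]
is zero for all $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
1.) If $\zeta=\partial y$ and $y$ has coefficients in $\U_r$, choose $a\in D_r$
such that $ay$ has coefficients in $\N$. Then $a\zeta=\partial(ay)$. Conversely,
$a\zeta=\partial y$ gives $\zeta=\partial(a^{-1}y)$.

\step2 Combine 1.) with Proposition~\ref{dictionary}.

\step3 A cycle $\zeta$ involves finitely many simplices. So it is a row
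$u\in\U_s(\Gamma)^k$ with $uB=0$, where $B$ is a finite matrix over $\zz\Delta$
which describes their boundaries. Let $P\in\Mat_k(\N(\Delta))$ be the projection
onto the kernel of $BB^*$. Since $PB=0$, the rows $\zeta_i$ of $P$ are cycles
with coefficients in $\N(\Delta)$. By hypothesis $\zeta_i=\partial y_i$, where
$y_i$ has coefficients in $\U_r(\Delta)$. By functional calculus
$1-P\in BB^*\Mat_k(\U(\Delta))$, so $u=uP$. Hence
$\zeta=\sum u_i\zeta_i=\partial(\sum u_iy_i)$, and H\"older's inequality
applies.
\end{proof}

From now on we use Lemma~\ref{fill}.2 without comment.

\begin{proposition}\label{zero}
\begin{enumerate}
\item If $\Delta\subset\Gamma$ and $\HH_0(\Delta)$ is cofinal-measurable, then
$c_0(\Gamma)\le c_0(\Delta)$.
\item Let $\Delta\subset\Gamma$ be generated by a finite set $S$. Suppose that
for some $\kappa,d>0$ the ball of radius $R$ in $\Delta$ has at least
$\kappa R^d$ elements for all $R\ge1$. Then for $r>1/d$ there are
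$h_s\in\U_r(\Delta)$ with $\sum_{s\in S}h_s(s-1)=1$. In particular
$c_0(\Gamma)\le1/d$.
\item If $\Gamma$ is locally finite, then $c_0(\Gamma)=0^-$ and $\HH_0(\Gamma)$
is not cofinal-measurable.
\item If $c_0(\Gamma)>0$, then $\Gamma$ is locally virtually nilpotent and not
locally finite.
\end{enumerate}
\end{proposition}

\begin{proof}
1.) Condition $\Fill_0(r)$ says that $1$ is a finite sum $\sum h_i(g_i-1)$ with
$h_i\in\U_r$ and $g_i$ in the group. This passes from $\Delta$ to $\Gamma$.

\step2 Put $\rho=(\sum_s(s-1)^*(s-1))^{1/2}$ and $e=\chi_{[0,\lambda]}(\rho)$,
where $0<\lambda\le1/2$. Then $\|(s^{\pm1}-1)e\|\le\lambda$ for $s\in S$. Since
$gg'-1=g(g'-1)+(g-1)$, we get $\|(g-1)e\|\le1/2$ for all $g$ in the ball of
radius $R=\lfloor1/(2\lambda)\rfloor$. Let $m$ be the average of the elements of
this ball. For the norm $\|u\|_2=\tau(u^*u)^{1/2}$ we obtain
\[
\|e\|_2\le\|me\|_2+\|(1-m)e\|_2\le\|m\|_2+\tfrac12\|e\|_2 .
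\]
Thus $\tau(e)\le4\|m\|_2^2\le4/(\kappa R^d)=O(\lambda^d)$. So $\rho$ is
injective and $\rho^{-1}\in\U_r(\Delta)$. As $\rho^{-1}(s-1)^*$ is a
contraction, we can take $h_s=\rho^{-2}(s-1)^*$.

\step3 Suppose that $u\in\N$ equals $\sum h_i(g_i-1)$ with $h_i\in\U$. Let
$e\ne0$ be the average over the finite group generated by the $g_i$. Then
$ue=0$. Hence $u\ne1$, and $u=u(1-e)$ represents zero in $\HH_0(\Gamma)$. By
Lemma~\ref{fill}.1 this means $0=T_\infty(\HH_0(\Gamma))\ne\HH_0(\Gamma)$.

\step4 We use Gromov's theorem \cite{Gromov} in the form proved in \cite{DW}: a
finitely generated group is virtually nilpotent if, for some $d$, its ball of
radius $R$ has at most $R^d$ elements for infinitely many $R$. So a finitely
generated subgroup which is not virtually nilpotent satisfies the hypothesis of
2.) for every $d$, and forces $c_0(\Gamma)\le0$. Locally finite groups are
excluded by 3.).
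\end{proof}

\begin{lemma}\label{koszul}
Let $A\subset\Gamma$ be free abelian with basis $t_1,\dots,t_n$, and let
$h_i\in\U(A)$ satisfy $\sum h_i(t_i-1)=1$. If $V\subset V'$ are right
$A$-submodules of $\U(\Gamma)$ with $Vh_i\subset V'$ for all $i$, then
$H_q(A;V)\to H_q(A;V')$ is zero for all $q$.
\end{lemma}

\begin{proof}
Use the Koszul complex $V\otimes\Lambda^*\zz^n$. Its differential is
$\partial=\sum(t_i-1)\otimes\iota_i$, where $\iota_i$ is contraction with the
$i$-th coordinate and the coefficients are multiplied from the right. Since
$\U(A)$ is commutative, $h=\sum h_i\otimes(e_i\wedge\,\cdot\,)$ satisfies
$\partial h+h\partial=1$. So a cycle $\zeta$ is the boundary of $h\zeta$.
\end{proof}

\begin{lemma}\label{normal}
Let $\Delta\subset\Gamma$ be normal and let $V_0\subset\dots\subset V_{p+1}$ be
$\Gamma$-modules. If $H_q(\Delta;V_q)\to H_q(\Delta;V_{q+1})$ is zero for
$0\le q\le p$, then $H_p(\Gamma;V_0)\to H_p(\Gamma;V_{p+1})$ is zero.
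\end{lemma}

\begin{proof}
The Hochschild-Serre spectral sequence \cite[VII.6]{Brown} gives a filtration
$0=F_{-1}\subset\dots\subset F_p=H_p(\Gamma;V)$ in which $F_{p-q}/F_{p-q-1}$ is
a subquotient of $H_{p-q}(\Gamma/\Delta;H_q(\Delta;V))$, naturally in $V$. Hence
$V_q\to V_{q+1}$ sends $F_{p-q}$ into $F_{p-q-1}$.
\end{proof}

The next lemma takes care of the Heisenberg group. In its situation the normal
subgroups $\zz$ and $\zz^2$ each lead to the bound $c_1\le1$. We do better by
adding the two annihilators which they provide.

\begin{lemma}\label{twothirds}
Suppose that $\Gamma$ has a normal subgroup $A\cong\zz^2$ with basis $z,x$,
where $z$ is central in $\Gamma$. Then $c_1(\Gamma)\le2/3$.
\end{lemma}

\begin{proof}
Fix $r>1$, and put $w=|z-1|$ and $h=(x-1)^{-1}$. The element $w$ is central in
$\U$. If we identify $\U(A)$ with the measurable functions on the $2$-torus,
Fubini's theorem shows that $w^{-1}$ and $w^{-1}h$ lie in $\U_r$. So the
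$\Gamma$-modules
\[
V_0=w^{-2}\N,\qquad V_1=w^{-1}\U_r,\qquad V_2=\U_{2r}
\]
satisfy $V_k\subset V_{k+1}$ and $V_kh\subset V_{k+1}$. Apply
Lemma~\ref{koszul} to the identity $0\cdot(z-1)+h(x-1)=1$, and then
Lemma~\ref{normal}. It follows that $H_1(\Gamma;V_0)\to H_1(\Gamma;V_2)$ is
zero.

Let $\zeta$ be a $1$-cycle with coefficients in $\N$. We have shown that
$w^{-2}\zeta=\partial y$, where $y$ has coefficients in $\U_{2r}$. By
Lemma~\ref{denom}.1 there is a positive $a\in D_{2r}$ such that $b=aw^{-2}$ and
the coefficients of $ay$ lie in $\N$. Then $b\zeta=\partial(ay)$, so $b$
annihilates $[\zeta]\in\HH_1(\Gamma)$.

Multiplication by the central element $z$ is a $\Gamma$-chain map of the bar
resolution which lifts the identity of $\zz$, so it is homotopic to the
identity. Hence $z-1$ annihilates $[\zeta]$, and so does $w\in\N(z-1)$.

Thus $(b+w)[\zeta]=0$. The positive operators $b$ and $w$ commute, so
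$a=bw^2\le(b+w)^3$ and $(b+w)^{-1}\le a^{-1/3}\in\U_{2r/3}$. Therefore
$b+w\in D_{2r/3}$, and $\Gamma$ satisfies $\Fill_1(2r/3)$ for every $r>1$.
\end{proof}

\begin{theorem}\label{estimates}
\begin{enumerate}
\item If $\Delta\subset\Gamma$ has finite index, then
$c_p(\Gamma)=c_p(\Delta)$, and $\HH_p(\Gamma)$ is cofinal-measurable exactly
when $\HH_p(\Delta)$ is.
\item If $\Delta\subset\Gamma$ is normal and $\HH_q(\Delta)$ is
cofinal-measurable for $q\le p$, then so is $\HH_p(\Gamma)$, and
$c_p(\Gamma)\le\sum_{q=0}^pc_q(\Delta)$.
\item If $\Gamma$ is a directed union of subgroups $\Delta$ with
$\HH_p(\Delta)$ cofinal-measurable, then so is $\HH_p(\Gamma)$, and
$c_p(\Gamma)\le\liminf_\Delta c_p(\Delta)$.
\item For $n\ge1$ and for $\zz^\infty=\bigoplus_{i\ge1}\zz$, all the modules
$\HH_p(\zz^n)$ and $\HH_p(\zz^\infty)$ are cofinal-measurable. We have
$c_p(\zz^n)=1/n$ for $p<n$, $c_p(\zz^n)=0^-$ for $p\ge n$, and
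$c_p(\zz^\infty)\le0$.
\item Let $\Gamma$ be locally virtually nilpotent and not locally finite. Then
$\HH_p(\Gamma)$ is cofinal-measurable and $c_p(\Gamma)\le1$ for all $p$, and
$c_0(\Gamma)+c_1(\Gamma)\le1$.
\end{enumerate}
\end{theorem}

\begin{proof}
1.) Coset representatives $g_1,\dots,g_m$ form a basis of
$\N(\Gamma)=\N(\Delta)\otimes_{\zz\Delta}\zz\Gamma$ over $\N(\Delta)$. Hence
$\HH_p(\Delta)$ is the restriction of $M=\HH_p(\Gamma)$ to $\N(\Delta)$. By
Proposition~\ref{dictionary} it suffices to see that $T_r(M)$ is the same over
both algebras. One inclusion holds because $D_r(\Delta)\subset D_r(\Gamma)$.

For the other, let $ax=0$ with $a\in D_r(\Gamma)$. Right multiplication in the
basis $g_i$ defines a unital $*$-homomorphism
$\pi\colon\N(\Gamma)\to\Mat_m(\N(\Delta))$ with $\Tr\circ\pi=m\tau$. So the
spectral measure of $|\pi(a)|$ is $m$ times that of $|a|$, and
$\pi(a)^{-1}\in\Mat_m(\U_r(\Delta))$. Since $\N(\Gamma)x$ is a quotient of
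$\N(\Gamma)/\N(\Gamma)a=L_{\pi(a)}$, Lemma~\ref{denom}.2 gives an element of
$D_r(\Delta)$ which annihilates $x$.

\step2 Suppose that $\Delta$ satisfies $\Fill_q(r_q)$ for $q\le p$. By
Lemma~\ref{fill}.3 we can apply Lemma~\ref{normal} to $V_0=\N$ and
$V_{q+1}=\U_{r_0+\dots+r_q}$. Hence $\Gamma$ satisfies
$\Fill_p(r_0+\dots+r_p)$. Now let $r_q$ tend to $c_q(\Delta)$, taking $r_q=0$ if
$c_q(\Delta)=0^-$.

\step3 Let $r=\infty$ or $r>\liminf c_p(\Delta)$. The finitely many simplices of
a cycle lie in some $\Delta$ which satisfies $\Fill_p(r)$. So
Lemma~\ref{fill}.3 gives $\Fill_p(r)$ for $\Gamma$.

\step4 Proposition~\ref{zero}.2 and Lemma~\ref{koszul} show that $\zz^n$
satisfies $\Fill_p(r)$ for all $p$ and all $r>1/n$. The Koszul complex ends in
degree $n$ and has no non-zero cycles there, because $t_1-1$ is invertible in
$\U$. So $\HH_p(\zz^n)=0$ for $p\ge n$.

For $p<n$ view the coefficients as functions on the $n$-torus, and put
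$\rho=(\sum|t_i-1|^2)^{1/2}$. The cycle
$\zeta=\rho^{-1}\partial(e_1\wedge\dots\wedge e_{p+1})$ is bounded. If
$\zeta=\partial y$, then $|t_1-1|/\rho\le|\zeta|\le C\rho|y|$ pointwise for a
constant $C$. The $n$-th power of $|t_1-1|/\rho^2$ is not integrable, so
$\Fill_p(1/n)$ fails and $c_p(\zz^n)=1/n$. The claim for $\zz^\infty$ follows
from 3.).

\step5 First let $\Gamma$ be finitely generated. It has a torsionfree nilpotent
subgroup of finite index, and such a group has a central series
$1=Z_0\subset Z_1\subset\dots\subset Z_k$ with infinite cyclic factors
\cite[5.4.15 and 5.2.20]{Robinson}. By 1.) we may assume $\Gamma=Z_k$, where
$k\ge1$. Applying 2.) and 4.) to $Z_1$ gives everything except the bound on
$c_0+c_1$.

If $k\le2$, then $\Gamma\cong\zz^k$ and 4.) gives this bound too. If $k\ge3$,
let $x_i$ generate $Z_i$ modulo $Z_{i-1}$. The products
$x_1^{n_1}x_2^{n_2}x_3^{n_3}$ are distinct, so Proposition~\ref{zero}.2 gives
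$c_0(\Gamma)\le1/3$. Lemma~\ref{twothirds} with $A=Z_2$ gives
$c_1(\Gamma)\le2/3$.

In general $\Gamma$ is the directed union of its infinite finitely generated
subgroups $\Delta$. By Proposition~\ref{zero}.1 they satisfy
$c_0(\Gamma)+c_1(\Delta)\le1$, and we conclude by 3.).
\end{proof}

\begin{definition}
Let $\C$ consist of the groups $\Gamma$ such that $\HH_p(\Gamma)$ is
cofinal-measurable for all $p$ and $c_0(\Gamma)+c_1(\Gamma)\le1$. The
\emph{elementary amenable} groups are those generated from finite and abelian
groups by extensions, directed unions, subgroups and quotients. By
\cite[Proposition 2.2]{Chou} the first two operations suffice.
\end{definition}

\begin{theorem}\label{main}
\begin{enumerate}
\item No locally finite group lies in $\C$.
\item An infinite elementary amenable group without infinite locally finite
subgroups lies in $\C$.
\item A group with a normal subgroup in $\C$ lies in $\C$.
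\item If $\Gamma_0$, $\Gamma_1$ and $\Delta$ lie in $\C$ and $c_0(\Delta)\le0$,
then $\Gamma_0*_\Delta\Gamma_1$ lies in $\C$.
\item Directed unions of groups in $\C$ lie in $\C$. In particular, if each
finitely generated subgroup of $\Gamma$ is finite or in $\C$, then $\Gamma$ is
locally finite or in $\C$.
\item If $c_0(\Gamma)>0$, or if $\Gamma$ has a normal subgroup $\zz^n$ with
$n\ge1$, then $\Gamma$ lies in $\C$ and $c_p(\Gamma)\le1$ for all $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $c_0(\Gamma)>0$, then Proposition~\ref{zero}.4 and Theorem~\ref{estimates}.5
show that $\Gamma\in\C$ and $c_p(\Gamma)\le1$ for all $p$. Consequently a group
lies in $\C$ as soon as all $\HH_p$ are cofinal-measurable and $c_1\le1$.

With this criterion, 3.) follows from Theorem~\ref{estimates}.2, and 5.) from
Theorem~\ref{estimates}.3. The remaining case of 6.) follows from
Theorem~\ref{estimates}.2 and \ref{estimates}.4, since $\sum_qc_q(\zz^n)=1$.
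Assertion 1.) is contained in Proposition~\ref{zero}.3.

\step4 Put $\Gamma=\Gamma_0*_\Delta\Gamma_1$. The Mayer-Vietoris sequence
\cite[VII.9]{Brown}
\[
H_p(\Gamma_0;V)\oplus H_p(\Gamma_1;V)\longrightarrow H_p(\Gamma;V)
\longrightarrow H_{p-1}(\Delta;V)
\]
is exact and natural in $V$. Suppose that $\Delta$ satisfies $\Fill_{p-1}(s)$,
which is vacuous for $p=0$, and that both $\Gamma_i$ satisfy $\Fill_p(r)$. By
Lemma~\ref{fill}.3, the image of a class of $\HH_p(\Gamma)$ in
$H_p(\Gamma;\U_s)$ comes from the left-hand term, and therefore vanishes in
$H_p(\Gamma;\U_{s+r})$. Taking $r=s=\infty$ shows that $\HH_p(\Gamma)$ is
cofinal-measurable. For $p=1$ we may take any $s>0$ and $r>1$, so
$c_1(\Gamma)\le1$.

\step2 Let $\X$ consist of the groups which are finite, lie in $\C$, or contain
an infinite locally finite subgroup. By 5.) this class is closed under directed
unions. Call a group $Q$ \emph{admissible} if $\Gamma\in\X$ for every extension
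$1\to\Delta\to\Gamma\to Q\to1$ with $\Delta\in\X$ (compare
\cite[Lemma 3.1]{KLM}). Taking preimages in $\Gamma$ shows that extensions and
directed unions of admissible groups are admissible.

Finite groups and $\zz$ are admissible. Indeed, if $\Delta\in\C$, then 3.)
applies. An infinite locally finite subgroup of $\Delta$ is also one of
$\Gamma$. If $\Delta$ is finite, then $\Gamma$ is finite or virtually $\zz$, and
in the latter case Theorem~\ref{estimates}.5 applies.

Hence all abelian groups, and then all elementary amenable groups, are
admissible. Taking $\Delta=1$ shows that they lie in $\X$.
\end{proof}

\section{Final Remarks}

\begin{remark}\label{inclusion}
In \cite[Theorem 3.9.5]{LRS} the second sentence of Theorem~\ref{main}.5 appears
as an equality of two classes of groups. Only the inclusion given above is
proved and used there, and the opposite one fails. Indeed, if $F_2$ is free of
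rank two, then $\zz\times F_2$ lies in $\C$ by Theorem~\ref{main}.6. Its
finitely generated subgroup $F_2$ does not, because $\HH_1(F_2)$ has dimension
one.
\end{remark}

\begin{remark}
The proof in \cite{LRS} passes through exact values which we have not needed and
do not recover. These are $c_0=1/d$ for all groups of polynomial growth of
degree $d$, and $c_1=1/2$ for the Heisenberg group. The cruder bounds $1/3$ and
$2/3$ suffice because their sum is $1$.
\end{remark}

\end{document}
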